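# Site versus bond percolation in the continuum: all connection functions, and an explicit gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franceschetti, Penrose and Rosoman proved that $p_c^{\rm bond}<p_c^{\rm site}$ on the supercritical Gilbert graph, and later on random connection models with a radial, non-increasing, finite-range connection function. We prove the inequality for every integrable connection function on $\mathbb R^d$, with no assumption of range, monotonicity, isotropy or regularity. For Gilbert's graph we also prove an explicit lower bound on $p_c^{\rm site}-p_c^{\rm bond}$. It has the optimal order in the intensity in each dimension, and the optimal order in the dimension when $p_c^{\rm site}\le 1/2$. The same argument gives the strict inequality for the Boolean model with any radius distribution that has a phase transition.

## 1. Introduction

### The model

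Let $\mu$ be a non-atomic $\sigma$-finite measure on a standard Borel space $X$. Let $g:X^2\to[0,1]$ be symmetric and measurable, with $\int g(x,y)\,\mu(dy)<\infty$ for every $x$. For $\lambda>0$ and $p\in(0,1]$, the vertices of the graph $G(\lambda,p)$ form a Poisson process of intensity $\lambda\mu$. Each pair $x,y$ is joined independently with probability $p\,g(x,y)$.

This graph is locally finite, so by Kolmogorov's law it has an infinite component with probability $0$ or $1$. In the second case it *percolates*. Put
$$\lambda_c(p)=\inf\{\lambda: G(\lambda,p)\text{ percolates}\}.$$
Site and bond percolation with parameter $p$ turn $G(\lambda,1)$ into $G(p\lambda,1)$ and $G(\lambda,p)$ respectively. So for $\lambda>\lambda_c(1)$ the critical probabilities of $G(\lambda,1)$ are almost surely
$$p_{\rm site}=\lambda_c(1)/\lambda,\qquad p_{\rm bond}=\inf\{p:G(\lambda,p)\text{ percolates}\}.$$

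The *random connection model on $\mathbb R^d$* is the case where $\mu$ is Lebesgue measure and $g(x,y)=g(x-y)$ for an even function $g$ with $0<\int g<\infty$. Penrose [10] showed that
$$\lambda_c(p)\ge 1\Big/\Big(p\int g\Big),\tag{1}$$
and that $\lambda_c(p)<\infty$ if $d\ge2$. *Gilbert's graph* is the case $g(x)=\mathbf 1\{|x|\le1\}$.

### Previous results

Grimmett and Stacey [8] proved $p_{\rm bond}<p_{\rm site}$ for a large class of lattices. Franceschetti, Penrose and Rosoman proved it for Gilbert's graph [5].

In [6] they extended it to radial, non-increasing $g$ of finite range. For such $g$ they also showed that $\lambda_c(p)$ is strictly decreasing and $p\lambda_c(p)$ is strictly increasing. They work in the plane and note that the proofs extend to $d\ge3$. Rosoman's thesis [12] treats a class of infinite-range functions under additional regularity conditions; for its scope I rely on the accounts in [3, 6].

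All these proofs use the enhancement method of Menshikov and of Aizenman and Grimmett [2]. Bethuelsen and Mönch [3] explain why that method needs regularity at infinite range. They avoid it for a related monotonicity problem on discrete graphs, but do not treat the continuum.

The papers [5, 6] state no bound on the gap, and their constants contain factors such as $e^{-900\pi\lambda}$. The quantitative results I know of are asymptotic: the spread-out limit $p\to0$ of Penrose [11], and the expansion of the critical intensity as $d\to\infty$ of Dickson and Heydenreich [4].

### New results

**Theorem 1.** *Let $d\ge1$, and let $g:\mathbb R^d\to[0,1]$ be any even measurable function with $0<\int g<\infty$. If $d=1$, assume $\lambda_c(1)<\infty$. Then*
$$p_{\rm bond}<p_{\rm site}\qquad\text{for every }\lambda>\lambda_c(1).$$
*Moreover, on $(0,1]$ the function $p\lambda_c(p)$ is strictly increasing and $\lambda_c(p)$ is strictly decreasing.*

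Integrability is necessary: if $\int g=\infty$, all degrees are infinite and both thresholds vanish. By scaling, $p\lambda_c(p)$ is the critical intensity of the spread-out function $p\,g(p^{1/d}x)$. So this spreading strictly lowers the critical intensity for every $g$.

The next result is quantitative and needs no symmetry of the space.

**Theorem 2.** *In the general model, suppose $0<\lambda_c(1)<\infty$. Suppose there are a measurable set $W\subset X$ and constants $0<\kappa\le m<\infty$ such that*
$$\int g(w,y)\,\mu(dy)\le m\ \ (w\in W),\qquad \int_W g(x,w)g(w,y)\,\mu(dw)\ge\kappa\ \text{ whenever } g(x,y)>0 .$$
*Put $\Delta=\kappa/m$, $D_c(p)=mp\lambda_c(p)$ and $F(D)=D+3\log D-4/D$, with $F(0)=-\infty$. Then*
$$F(D_c(p_1))\le F(D_c(p_2))-\Delta\,(p_2-p_1)\qquad(0<p_1<p_2\le1).$$
*In particular, $p_{\rm bond}<p_{\rm site}$ for every $\lambda>\lambda_c(1)$.*

Let $\omega_d$ be the volume of the unit ball. Let $\omega_d\Delta_d$ be the volume of the intersection of two unit balls with centres at distance $1$. Thus
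$$\Delta_d=\frac{2\omega_{d-1}}{\omega_d}\int_{1/2}^1(1-x^2)^{(d-1)/2}dx\ \sim\ \sqrt{\frac6{\pi d}}\,\Big(\frac34\Big)^{d/2}.$$

**Theorem 3.** *For Gilbert's graph, for all $d\ge2$ and $\lambda>\lambda_c(1)$,*
$$p_{\rm site}-p_{\rm bond}\ \ge\ \frac{\Delta_d\,(1-p_{\rm bond})}{8\,\omega_d\lambda}.\tag{2}$$
*In the plane the right side exceeds $(1-p_{\rm bond})/(65\lambda)$. Moreover, there are absolute constants $c,C>0$ such that*
$$c\,\Delta_d\,p_{\rm site}(1-p_{\rm site})\ \le\ p_{\rm site}-p_{\rm bond}\ \le\ C\,p_{\rm site}\min\{\Delta_d,\,1-p_{\rm site}\}.\tag{3}$$

So in each fixed dimension the gap has order exactly $p_{\rm site}(1-p_{\rm site})$ throughout the supercritical phase. When $p_{\rm site}\le1/2$ it has order exactly $d^{-1/2}(3/4)^{d/2}p_{\rm site}$, uniformly in $d$. The two sides of (3) fail to match only when $d\to\infty$ and $p_{\rm site}\to1$ together.

**Corollary 4.** *Let $d\ge2$. Consider the intersection graph of the Poisson Boolean model in $\mathbb R^d$ with i.i.d. radii $\varrho>0$ satisfying $E\varrho^d<\infty$. Then $p_{\rm bond}<p_{\rm site}$ at every supercritical intensity.*

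The moment condition is necessary, since otherwise all degrees are infinite.

### Method

As in [2], we compare two partial derivatives, and as in [1] we use a ghost field. We use no enhanced model. The difference of the two derivatives is at least the expected number of pivotal vertices having two or more edges on a given side.

For Theorem 2 we create such vertices by building a triangle on a pivotal edge. For a general $g$, a long edge may have almost no chance of lying in a short cycle. The main new step, Lemma 9, is a mean value inequality that removes the need to treat long edges.

## 2. Pivotal vertices and pivotal edges

Write $\nu=\lambda\mu$ and $\varphi=pg$. We repeatedly use the multivariate Mecke formula (see [9] for this model). It says that the expectation of a sum over ordered $j$-tuples of distinct vertices equals the $\nu^j$-integral of the expected summand in the graph with $j$ added vertices, whose edges are sampled independently.

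Fix a set $A$ with $0<\mu(A)<\infty$, and fix $\gamma\in(0,1/2]$. Form a graph $G$ by adding two non-adjacent terminals $s,t$ to $G(\lambda,p)$. Independently, join each Poisson vertex in $A$ to $s$ with probability $1/2$, and join every Poisson vertex to $t$ with probability $\gamma$. Added vertices follow the same rules.

Let $n$ be the number of Poisson vertices connected to $s$ in $G-t$, and put
$$M=M(\lambda,p)=P(s\leftrightarrow t)=1-E(1-\gamma)^n .$$
As $\gamma\downarrow0$ we have $M\to P(n=\infty)$. This limit is positive for some $A$ if and only if $G(\lambda,p)$ percolates. Hence:

$(*)$ *If $M(\lambda',p')\ge c\,M(\lambda,p)$ for all $A$ and $\gamma$, with $c>0$ independent of $\gamma$, and $G(\lambda,p)$ percolates, then so does $G(\lambda',p')$.*

For the random connection model on $\mathbb R^d$, stationarity shows that it suffices to take $A=[0,1]^d$.

Call a Poisson vertex, or an edge of $G$ between Poisson vertices, *pivotal* if $s\leftrightarrow t$ and deleting it destroys this connection. Let $V$ and $B$ be the expected numbers of pivotal vertices and pivotal edges.

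**Lemma 5.** *We have $V,B\le1/\gamma$. Along a $C^1$ path $(\lambda(\tau),p(\tau))$, the function $M$ is absolutely continuous, and almost everywhere*
$$M'=V\lambda'/\lambda+B\,p'/p .$$

*Proof.* Take sets $X_i\uparrow X$ of finite measure, and let $G_i$ be the restriction of $G$ to $X_i\cup\{s,t\}$. For $G_i$, the identities $\lambda\partial_\lambda M_i=V_i$ and $p\,\partial_pM_i=B_i$ are the usual Margulis–Russo formulas. They follow by conditioning on the number of points and differentiating term by term.

Suppose $G_i$ has more than $j$ pivotal vertices. Then $\operatorname{dist}(s,t)\ge j+2$. So in $G_i-t$ there are at least $j$ Poisson vertices within distance $j$ of $s$, and none of them is joined to $t$. This has probability at most $(1-\gamma)^j$. There are no more pivotal edges than pivotal vertices. Hence both counts are uniformly integrable, with means at most $1/\gamma$.

If $s\not\leftrightarrow t$ in $G$, all counts vanish. Otherwise fix a finite path from $s$ to $t$. For large $i$ it contains all pivotal elements of $G_i$, and each of its elements is pivotal in $G_i$ exactly when it is pivotal in $G$.

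Thus $M_i\to M$, $V_i\to V$ and $B_i\to B$. Apply bounded convergence to the integrated formula for $G_i$. ∎

Let $N_s$ be the expected number of pivotal vertices $y$ with at least two neighbours in the component of $s$ in $G-y$. Define $N_t$ symmetrically. Orient pivotal edges from $s$ to $t$. If $(x,y)$ is a pivotal edge, then $y$ is a pivotal vertex, and $x$ is its only neighbour in the component of $s$ in $G-y$. This observation and its mirror image give
$$V-B\ge\max\{N_s,N_t\}.\tag{4}$$

In particular $V\ge B$. Lemma 5 and $(*)$, applied along curves with $\lambda p$ constant, then show that $p\lambda_c(p)$ is non-decreasing. We deduce:

$(**)$ *If $0<\lambda_c(1)<\lambda$ and $p\lambda_c(p)<\lambda_c(1)$ for all $p<1$, then $p_{\rm bond}<p_{\rm site}$.*

Indeed, taking $p=p_{\rm site}$ gives $\lambda_c(p_{\rm site})<\lambda$. For $p$ slightly below $p_{\rm site}$ we then have $\lambda_c(p)\le p_{\rm site}\lambda_c(p_{\rm site})/p<\lambda$.

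Let $S$ and $T$ be the components of $s$ and $t$ in $G$, and write $E_0[\,\cdot\,]=E[\,\cdot\,;s\not\leftrightarrow t]$. Given $G$, let $a(y)$ and $a_2(y)$ be the probabilities that a vertex added at $y$ has at least one, respectively at least two, neighbours in $S$. Define $b(y)$ and $b_2(y)$ in the same way using $T$. Put $\alpha=a(1-b)$. By Mecke's formula,
$$V=E_0\!\int ab\,d\nu,\qquad N_s=E_0\!\int a_2b\,d\nu,\qquad N_t=E_0\!\int ab_2\,d\nu .\tag{5}$$

The next lemma holds for any intensity measure $\nu$, and also when only one terminal is present. Write $(z)_j=z(z-1)\cdots(z-j+1)$.

**Lemma 6 (pruning).** *Mark each Poisson vertex $x$ independently with probability $f(x)$, where $\int f\,d\nu\le D<\infty$. Fix a terminal $o$, which may also be marked, independently. Let $Z$ be the number of marked vertices in the component of $o$. Let $\Phi\ge0$ be a function of the graph that does not decrease when finitely many Poisson vertices of that component are deleted. Then for $j,k\ge1$,*
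$$E[\Phi\,(Z-k)_j;\,Z\ge k]\le D^jE[\Phi;\,Z\ge k],\qquad E[\Phi;\,Z=k+1]\le D\,E[\Phi;\,Z=k].$$

*Proof.* On $\{Z\ge k\}$, select $k$ marked vertices nearest to $o$ in graph distance. Shortest paths from $o$ to them contain no unselected marked vertex. So after deleting any $j$ of the other $Z-k$, which are all Poisson vertices, we still have $Z\ge k$. Thus
$$\Phi\,(Z-k)_j\mathbf 1_{Z\ge k}\le\sum\,(\Phi\mathbf 1_{Z\ge k})(G-\{x_1,\dots,x_j\}),$$
where the sum is over ordered tuples of distinct marked Poisson vertices. Mecke's formula gives the first inequality.

If $Z=k+1$, deleting the unselected vertex leaves $Z=k$. This gives the second inequality in the same way. ∎

**Lemma 7 (insertion).** *Take marks as in Lemma 6, with $o=s$. Let $\Phi\ge0$ be a function of $T$, and put $I=\int f\alpha\,d\nu$. Then*

(a) $E_0[I\Phi]\le(1+D)\,E_0[\Phi;Z\ge1]$;

(b) $E_0[I\Phi;Z\ge1]\le(2+D)\,E_0[\Phi;Z\ge2]$;

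(c) $E_0[I^2\Phi]\le(2+4D+D^2)\,E_0[\Phi;Z\ge2]$.

*Proof.* On $\{s\not\leftrightarrow t\}$, the quantity $f(x)\alpha(x)$ is the probability that a vertex added at $x$ is marked, adjacent to $S$, and not adjacent to $T$. Such vertices join $S$ and leave $T$ unchanged. By Mecke's formula, the three left sides are therefore at most
$$E_0[Z\Phi],\qquad E_0[Z\Phi;Z\ge2],\qquad E_0[(Z)_2\Phi].$$
Apply Lemma 6 to $\Phi\mathbf 1_{s\not\leftrightarrow t}$. For (c), use $(Z)_2=(Z-2)_2+4(Z-2)+2$. ∎

We also need a comparison in the direction opposite to (4).

**Lemma 8.** *Suppose $\int g(x,y)\,\mu(dy)\le m$ for all $x$. Let $D\ge\lambda m$ and $L=2\sum_{0\le j<2D}D^j$. If $p_1<p_2$ and $G(\lambda,p_1)$ percolates, then so does $G(\lambda(p_1/p_2)^{1/L},p_2)$. In particular, $p_{\rm bond}\ge p_{\rm site}^L$.*

*Proof.* Consider any $p$ and any intensity at most $\lambda$. Let $V_j$ be the expected number of pivotal vertices $y$ with exactly $j$ neighbours in the component of $s$ in $G-y$. Apply Lemma 6 with $\Phi=b(y)\mathbf 1_{s\not\leftrightarrow t}$, marking the neighbours of a vertex added at $y$. Integrating over $y$ gives
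$$\sum_j(j-1)V_j\le DV,\qquad V_{j+1}\le DV_j .$$
The terms with $j-1\ge2D$ thus contribute at most $V/2$ to $V=\sum_jV_j$. Hence $V\le LV_1$.

A vertex counted by $V_1$ is either the head of a pivotal edge or the first Poisson vertex of every self-avoiding path from $s$ to $t$. So $V_1\le B+M$.

Along $(\lambda e^{-\tau/L},p_1e^\tau)$ we obtain $M'=B-V/L\ge-M$. Thus $e^\tau M$ is non-decreasing, and $(*)$ applies. For the last claim, take $p_2=1$ and let $p_1\downarrow p_{\rm bond}$. ∎

## 3. The explicit gap

**Proof of Theorem 2.** Put $D=\lambda pm$. Count the ordered triples $(x,y,w)$ of mutually adjacent Poisson vertices such that $w\in W$ and $(x,y)$ is an oriented pivotal edge of $G-w$. By Mecke's formula in $w$, their expected number is at least
$$\lambda p^2\kappa B=pD\Delta B .$$

For such a triple, let $S_0$ and $T_0$ be the components of $s$ and $t$ in $G-\{x,y,w\}$. They are distinct. The vertex $x$ is adjacent to $S_0$ and not to $T_0$, while $y$ is adjacent to $T_0$ and not to $S_0$. At least one of the following cases holds.

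*Case 1: $w$ is not adjacent to $T_0$.* Then $y$ is pivotal in $G$, and both $x$ and $w$ lie in the component of $s$ in $G-y$. So $y$ is counted by $N_s$.

Each $y$ arises from at most two such triples. To see this, let $u_1,u_2$ be two neighbours of $y$ nearest to $s$ in $G-y$, with ties broken by a fixed rule. If $w\notin\{u_1,u_2\}$, then both remain connected to $s$ in $G-y-w$. But $x$ is the only neighbour of $y$ with this property. So $w\in\{u_1,u_2\}$, and $x$ is determined by $y$ and $w$.

This case therefore contributes at most $2N_s$.

*Case 2: $w$ is not adjacent to $S_0$.* By symmetry, this contributes at most $2N_t$.

*Case 3: $w$ is adjacent to both $S_0$ and $T_0$.* By Mecke's formula, this contributes at most
$$\int_W\nu(dw)\iint\varphi(x,y)\varphi(y,w)\varphi(x,w)\,E_0[\alpha(x)a(w)b(w)]\,\nu(dx)\,\nu(dy).$$
The integral of $\varphi(x,y)\varphi(y,w)$ over $y$ is at most $pD$. Apply Lemma 7(b) with $\Phi=b(w)$, marking the neighbours of a vertex added at $w$. By (5), the contribution is at most $pD(2+D)N_s$.

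Together with (4), the three cases give
$$pD\Delta B\le(4+2D+D^2)(V-B).$$
Since $p\Delta\le1$, it follows that
$$V-B\ \ge\ \frac{p\Delta D}{D^2+3D+4}\,V=\frac{p\Delta}{D\,F'(D)}\,V.\tag{6}$$

The function $F$ is an increasing bijection from $(0,\infty)$ to $\mathbb R$. Fix $D_2>D_c(p_2)$. For $p\in[p_1,p_2]$ define $D(p)$ and $\lambda(p)$ by
$$F(D(p))=F(D_2)-\Delta(p_2-p),\qquad\lambda(p)=D(p)/(pm).$$
By Lemma 5 and (6),
$$\frac{dM}{dp}=\frac{\Delta V}{D\,F'(D)}-\frac{V-B}{p}\le0 .$$
So $(*)$ gives $D_c(p_1)\le D(p_1)$. Let $D_2\downarrow D_c(p_2)$. The last assertion of the theorem follows from $(**)$. ∎

**Proof of Theorem 3.** Apply Theorem 2 with $W=\mathbb R^d$, $m=\omega_d$ and $\Delta=\Delta_d$. By (1) we have $D_c\ge1$, and $F'\le8$ on $[1,\infty)$. Write $k_d=D_c(1)=\lambda\omega_dp_{\rm site}$. Then
$$D_c(p)\le k_d-\Delta_d(1-p)/8 .$$
For $p<p_{\rm bond}$ we have $\lambda\omega_dp\le D_c(p)$. Letting $p\uparrow p_{\rm bond}$ proves (2). In the plane, $\Delta_2=\frac23-\frac{\sqrt3}{2\pi}>\frac{8\pi}{65}$.

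For (3) we use one external estimate. The expansion of Dickson and Heydenreich for the Gilbert model [4] gives
$$k_d=1+O\big(d^{-1/2}(3/4)^{d/2}\big).$$
Hence $1\le k_d\le1+C\Delta_d$ for all $d\ge2$. Since $1/(\lambda\omega_d)=p_{\rm site}/k_d$, the lower bound in (3) follows from (2).

By (1), $p_{\rm bond}\ge1/(\lambda\omega_d)$. So the gap is at most $(k_d-1)p_{\rm site}\le C\Delta_dp_{\rm site}$.

If $p_{\rm site}\le1/2$, the gap is trivially at most $2p_{\rm site}(1-p_{\rm site})$. Otherwise $\lambda\omega_d\le2\sup_dk_d$, so Lemma 8 applies with an absolute constant $L$. The gap is then at most $p_{\rm site}-p_{\rm site}^L\le Lp_{\rm site}(1-p_{\rm site})$. ∎

**Proof of Corollary 4.** Let $X$ be the space of closed balls, let $\mu$ be Lebesgue measure times the law of $\varrho$, and let $g$ be the indicator of intersection. Gouéré [7] proved that $\lambda_c(1)>0$ when $E\varrho^d<\infty$. Comparison with Gilbert's graph gives $\lambda_c(1)<\infty$.

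Choose $r_0$ with $P(\varrho\le r_0)>0$, and let $W$ be the set of balls of radius at most $r_0$. If two balls share a point, then every ball containing that point meets both. So Theorem 2 applies with
$$m=\omega_dE(r_0+\varrho)^d,\qquad\kappa=\omega_dE[\varrho^d;\varrho\le r_0].\qquad∎$$

## 4. Arbitrary connection functions

Now let $g$ be as in Theorem 1, and let $A=[0,1]^d$. The pair $(\lambda,p)$ ranges over a compact rectangle $K\subset(0,\infty)\times(0,1)$. Constants $C$ may change from line to line. They depend only on $g$ and $K$, and never on $\gamma$. Let $\chi_R$ be the indicator of the closed ball of radius $R$ about the origin.

Our aim is the inequality
$$V\le C(N_s+N_t)+CM.\tag{7}$$

### 4.1 Conditioning on the component of $s$

For measurable $a:\mathbb R^d\to[0,1]$, let $G^a$ be the graph with intensity $\lambda(1-a(x))\,dx$, connection function $\varphi=pg$, and the single terminal $t$. Let $\psi(x)$ be the probability that a vertex added to $G^a$ at $x$ is connected to $t$. Put
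$$u=(1-a)\psi,\qquad v=a\psi .$$

On $\{s\not\leftrightarrow t\}$ the set $S$ is almost surely finite. Conditionally on this event and on $S$, the graph $G-S$ has the law of $G^a$, with $a$ as in Section 2.

This is a standard property (compare [9]). To verify it, use Mecke's formula to sum over the possible finite sets $S$. The only condition on the remaining Poisson points is that none is adjacent to $S$. By the marking theorem, the adjacent and non-adjacent points form independent Poisson processes, of intensities $\lambda a$ and $\lambda(1-a)$.

Consequently,
$$E[b(y)\mid S]=\psi(y)\quad\text{on }\{s\not\leftrightarrow t\}.\tag{8}$$

Put $J=\lambda pg$. A vertex added to $G^a$ at $x$ has on average $(J*u)(x)$ neighbours in the component of $t$. A union bound gives the first inequality below. Lemma 6 with $o=t$, $\Phi=1$ and $j=k=1$ gives the second:
$$\psi\le\gamma+J*\psi,\qquad f*u\le\Big(1+\int f\Big)\psi\quad\text{for every even }f\text{ with }0\le f\le J.\tag{9}$$

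### 4.2 A mean value inequality

**Lemma 9.** *There are $R,C<\infty$ and a bounded integrable function $H\ge0$, depending only on $g$ and $K$, such that for every $a$ and $\gamma$,*
$$\psi\le2\gamma+C\,\chi_R*\psi+H*(a\psi).$$

The idea is to compare a long edge with a short edge followed by a long edge. The two routes contribute almost additively to $\psi$, and they become comparable after averaging over a ball. So convolution with the long edges contracts the local average of $\psi$, up to an error involving $a\psi$.

*Proof.* **Step 1: choice of scales.** Fix $r$ with $\int g\chi_r>0$. Put
$$h=J\chi_r,\qquad\eta=\int h,\qquad\beta=\min_K\tfrac13\eta e^{-\eta}\in(0,1).$$
For $R\ge2r$ put $f=J(1-\chi_R)$ and $\varepsilon=\int f$. Choose $R$ so large that, throughout $K$,
$$\varepsilon\le\beta/12,\qquad h*\chi_R\ge\tfrac13\eta\,\chi_R.\tag{10}$$

The second condition holds for large $R$ for the following reason. If $|x|\le R-r$, then $h*\chi_R(x)=\eta$. If $R-r<|x|\le R$ and $|y|\le r$, then $|x-y|\le R$ whenever
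$$y\cdot x/|x|\ge r^2/(2(R-r)).$$
Since $h$ is even, bounded and compactly supported, its mass on this half-space tends to $\eta/2$ as $R\to\infty$, uniformly in the direction of $x$. The condition does not depend on the scalar factor $\lambda p$.

**Step 2: two routes.** We claim that
$$f*u+e^{-\eta}\,h*\big((1-a)(f*u)\big)\le(1+6\varepsilon)\psi.\tag{11}$$

Add a vertex at $x$ to $G^a$, and let $U$ be the set of its neighbours within distance $r$. Then $U$ is a Poisson process of intensity $h(w-x)(1-a(w))\,dw$, with total mass $\eta_x\le\eta$. The graph $G'=G^a-U$ is a random connection model with reduced intensity, and it is independent of $U$. Outside the $r$-ball about $x$, its intensity is still $\lambda(1-a)$.

Let $\psi'(z)$ be the probability that a vertex added to $G'$ at $z$ is connected to $t$. If $z$ connects to $t$ through $G^a$ but not through $G'$, then some vertex of $U$ is connected to $t$ in $G^a$. That event has probability at most $\psi(x)$. Therefore
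$$\psi'(z)\ge\psi(z)-\psi(x).\tag{12}$$

Condition on $U$. Mark the vertices of $G'$ that are joined to $x$ by an edge longer than $R$. If $U$ consists of a single vertex $w$, also mark those joined to $w$ by an edge longer than $R$.

The marks are independent. Their probabilities $\pi_U(z)$ satisfy $\lambda\int\pi_U\le2\varepsilon$, and they vanish on the $r$-ball about $x$ because $R\ge2r$. If a marked vertex is connected to $t$ in $G'$, then $x$ is connected to $t$. Apply Lemma 6 to $G'$ given $U$, average over $U$, and use (12):
$$(1+2\varepsilon)\psi(x)\ \ge\ \lambda\int E\pi_U(z)\,(1-a(z))\,\psi'(z)\,dz\ \ge\ \lambda\int E\pi_U(z)\,u(z)\,dz-2\varepsilon\psi(x).\tag{13}$$

Now $\lambda E\pi_U(z)=f(z-x)+\big(1-f(z-x)/\lambda\big)\ell(z)$, where
$$\ell(z)=e^{-\eta_x}\int h(w-x)(1-a(w))f(z-w)\,dw .$$
Since $h\le\lambda$, we have $\ell\le\lambda\varepsilon$. Hence $\lambda E\pi_U(z)\ge(1-\varepsilon)f(z-x)+\ell(z)$. Substituting in (13) gives
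$$(1-\varepsilon)f*u+e^{-\eta}h*\big((1-a)(f*u)\big)\le(1+4\varepsilon)\psi .$$
By (9), $f*u\le2\psi$. This proves (11).

**Step 3: contraction.** Since $\psi=u+v$ and $a\,(f*u)\le2v$, we have
$$f*\psi=f*u+f*v,\qquad h*f*\psi\le h*\big((1-a)(f*u)\big)+2h*v+h*f*v .$$
Put $H_0=f+2h+h*f$. Then (11) yields
$$(f+e^{-\eta}h*f)*\psi\le(1+6\varepsilon)\psi+H_0*v .$$
Convolve this with $\chi_R$, and put $\Psi=\chi_R*\psi$. Convolution is commutative, so by (10) the left side becomes at least $(1+\beta)f*\Psi$. Thus
$$f*\Psi\le\rho\,\Psi+\chi_R*H_0*v,\qquad\rho=\frac{1+\beta/2}{1+\beta}<1.\tag{14}$$

**Step 4: summing over long edges.** Let $\Gamma=\delta_0+\sum_{j\ge1}f^{*j}$, a measure of mass at most $2$. All the functions below are bounded. By (14),
$$\Gamma*\Psi=\Psi+\Gamma*f*\Psi\le\Psi+\rho\,\Gamma*\Psi+\Gamma*\chi_R*H_0*v .$$
Hence $\Gamma*\Psi\le(\Psi+\Gamma*\chi_R*H_0*v)/(1-\rho)$.

By (9), $\psi\le\gamma+\lambda\Psi+f*\psi$. Iterating this gives $\psi\le2\gamma+\lambda\,\Gamma*\Psi$.

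The lemma follows with $H=\frac{\lambda}{1-\rho}\Gamma*\chi_R*H_0$. This bounded integrable kernel increases with $\lambda$ and $p$, so we may replace it by its value at the upper corner of $K$. ∎

For an integrable function $k\ge0$, define
$$Q(k)=E_0\!\int a\,(k*b)\,dx=E_0\!\int a\,(k*\psi)\,dx .$$
The two expressions agree by (8).

**Lemma 10.** *There is $R'<\infty$, depending only on $g$ and $K$, such that $V\le C\,Q(\chi_{R'})+CM$.*

*Proof.* Choose $R'\ge R$ with $\int H(1-\chi_{R'})\le1/2$. Multiply the inequality of Lemma 9 by $a$ and integrate. Since $a\le1$ and $H$ is bounded,
$$\int a\psi\le2\gamma\int a+C\int a\,(\chi_{R'}*\psi)+\frac12\int a\psi .$$
On $\{s\not\leftrightarrow t\}$ we have $\int a\le\frac12+n\int g<\infty$, so the last term can be moved to the left. By (5) and (8),
$$V\le C\,Q(\chi_{R'})+C\gamma+C\gamma E_0[n].$$

With probability $1-e^{-\lambda\gamma/2}$ some vertex is adjacent to both terminals, so $\gamma\le CM$. Also $\gamma j(1-\gamma)^j\le1-(1-\gamma)^j$ for every integer $j\ge0$. Therefore
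$$\gamma E_0[n]=E[\gamma n(1-\gamma)^n;\,n<\infty]\le M.\qquad∎$$

### 4.3 From proximity to cycles

**Lemma 11.** $Q(\chi_{R'})\le C(N_s+N_t)$.

*Proof.* Choose $q\in[1/2,1)$ with $p\le q$ on $K$. Every edge probability, including those at the terminals, is at most $q$. An almost surely finite sum of independent Bernoulli variables with parameters $p_i\le q$ is odd with probability
$$\tfrac12\Big(1-\prod_i(1-2p_i)\Big)\le q .$$
In particular, it equals $1$ with probability at most $q$. Therefore
$$1-q\le(1-a)+a_2,\qquad1-q\le(1-b)+b_2.\tag{15}$$

Put $k_0=(g*g)^2$, the pointwise square. This is the weight of a four-cycle with two opposite corners fixed.

**Step 1: $Q(\chi_{R'})\le C\,Q(k_0)+CN_s$.** By (15), $(1-q)\psi\le u+a_2\psi$. Together with (9), this gives
$$g*\psi\le C\psi+C\,g*(a_2\psi).$$
By (5) and (8), $N_s=\lambda E_0\int a_2\psi$. So for every integrable $k\ge0$,
$$Q(k*g)\le C\,Q(k)+C\,\|k\|_1N_s.\tag{16}$$

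Since $g\in L^2$, the function $g*g$ is continuous, and $g*g(0)=\int g^2>0$. Hence $g*g$ and $k_0$ both dominate a positive multiple of some $\chi_\delta$. For a sufficiently large fixed $j$, it follows that
$$\chi_{R'}\le C\,k_0*g^{*2j}.$$
Apply (16) $2j$ times.

**Step 2: $Q(k_0)\le C(N_s+N_t)$.** By (15),
$$(1-q)a\le\alpha+ab_2.\tag{17}$$
Since $k_0$ is integrable and $b\le1$, the term $ab_2$ contributes at most $CN_t$ to $Q(k_0)$. The term $\alpha$ contributes a constant times
$$\iiint g(w-y)\,g(w'-y)\;E_0\Big[b(y)\int g(x-w)g(x-w')\alpha(x)\,dx\Big]\,dw\,dw'\,dy .$$

Fix $w,w',y$. Mark the vertices adjacent to both of two vertices added at $w$ and $w'$. The edges from these two vertices are independent, so $P(Z\ge1\mid G)\le a(w)a(w')$. By Lemma 7(a), the inner expectation is at most $C\,E_0[a(w)a(w')b(y)]$. Thus
$$Q(k_0)\le CN_t+C\,E_0\!\int(g*a)^2\,b\,dy .$$

By (17), and since $g*(ab_2)\le\int g$,
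$$(g*a)^2\le C(g*\alpha)^2+C\,g*(ab_2).$$
The second term again contributes at most $CN_t$. For the first, apply Lemma 7(c), marking the neighbours of a vertex added at $y$. It gives
$$E_0\big[(g*\alpha)(y)^2\,b(y)\big]\le C\,E_0[a_2(y)b(y)].$$
By (5), the integral of this over $y$ is at most $CN_s$. ∎

### 4.4 Proof of Theorem 1

Lemmas 10 and 11 prove (7). By (4), there is then $c=c(g,K)\in(0,1)$ such that, for every $\gamma$,
$$B\le(1-c)V+M\quad\text{on }K.\tag{18}$$

By (1) and the weak monotonicity of $p\lambda_c(p)$, we have $0<\lambda_c(p)<\infty$ for all $p$. Fix $0<p_1<p_2<1$ and take
$$K=[\lambda_c(p_2),\,2\lambda_c(p_2)p_2/p_1]\times[p_1,p_2].$$
For $\lambda_c(p_2)<\lambda_2<2\lambda_c(p_2)$, the path
$$\big(\lambda_2e^{(1-c)\tau},\ p_2e^{-\tau}\big),\qquad0\le\tau\le\log(p_2/p_1),$$
stays in $K$. Along it, Lemma 5 and (18) give
$$M'=(1-c)V-B\ge-M .$$
So $M$ at the end of the path is at least $p_1/p_2$ times its initial value. By $(*)$, the model at the endpoint percolates. Letting $\lambda_2\downarrow\lambda_c(p_2)$, we obtain
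$$p_1\lambda_c(p_1)\le(p_1/p_2)^c\,p_2\lambda_c(p_2)<p_2\lambda_c(p_2).$$
The case $p_2=1$ follows by inserting an intermediate value of $p$ and using weak monotonicity.

Thus $p\lambda_c(p)$ is strictly increasing, and $(**)$ gives $p_{\rm bond}<p_{\rm site}$.

Finally, apply Lemma 8 with $D=2\lambda_c(p_1)\int g$ and let $\lambda\downarrow\lambda_c(p_1)$. For $p_1<p_2\le1$ this gives
$$\lambda_c(p_2)\le(p_1/p_2)^{1/L}\lambda_c(p_1)<\lambda_c(p_1).\qquad∎$$
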